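\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d\times d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathscr E}

\begin{document}

\title[Linearization of multiwell energies with fixed wells]
{From nonlinear to linearized elasticity via $\Gamma$-convergence:
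multiwell energies with fixed wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small-displacement $\Gamma$-limit of a fixed multiwell energy is determined.
The wells need not be close to each other or incompatible, and no higher-order
term is added. The limit is convex: it is the linear elastic energy of the reference
phase, minimized over a convex cone of free strains that depends only on the wells.
When the reference well is isolated, this cone is generated by rank-one matrices.
The results apply to martensites of every symmetry and to nematic elastomers with
finite anisotropy. The cone is computed for the latter and for the
cubic-to-tetragonal transformation.
\end{abstract}
\maketitle

\textsc{MSC (2020): 49J45, 74B15, 74N15, 74G65}

\section{Introduction}

Let a hyperelastic body occupy a bounded domain $\Om\subset\RR^d$, and let its energy
density $W\geq0$ vanish precisely on a set of wells $K$. Fix a stress-free state $U\in K$.
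If the boundary is displaced from $Ux$ by an amount of order $\ep$, one writes the
deformation as $Ux+\ep u(x)$ and studies
\begin{equation}\label{eq:intro}
\frac1{\ep^2}\int_\Om W(U+\ep\na u)\,dx
\end{equation}
as $\ep\to0$. A Taylor expansion suggests the limit $\int_\Om Q(\na u)\,dx$, where
$Q:=\frac12W''(U)$. For a single well this was justified via $\Gamma$-convergence by
Dal Maso, Negri and Percivale \cite{DNP}, and under weak coercivity conditions in \cite{ADD}.

With several wells the expansion is in general misleading. A layer of a second phase,
of thickness $\ep$, can produce a displacement of order $\ep$ at no cost.
The existing theory modifies the problem in one of two ways.
Schmidt \cite{Sch} lets the wells approach the identity at the rate $\ep$.
Agostiniani, Blass and Koumatos \cite{ABK} extend his result to weakly coercive
energies, and apply it to nematic elastomers whose anisotropy vanishes with $\ep$.
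Alicandro, Dal Maso, Lazzaroni and Palombaro \cite{ADLP} and Davoli and Friedrich \cite{DF}
keep the wells fixed, and add second-gradient terms that suppress the thin layers.
However, the transformation strain is a constant of the material, and in nematic
elastomers it is large. To our knowledge, the limit of \eqref{eq:intro} itself has
not been identified for compatible wells.

In this paper we identify it, under Dirichlet conditions. The limiting density is
\begin{equation}\label{eq:V}
V(X):=\min_{P\in\CC}Q(X-P),
\end{equation}
where $\CC$ is a closed \emph{convex} cone determined by $K$ and $U$. Displacements may
jump, provided that the singular part of their strain takes values in $\CC$.
The limit thus has the form of the models for masonry studied in \cite{Anz,GG}.
The hypotheses on $K$ hold whenever the wells are related by material symmetry,
as are the variants of any martensite and the ground states of a nematic elastomer.

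Convexity is not evident. The limit in \cite{Sch,ABK} is a quasiconvex envelope, which is
in general nonconvex and unknown. The envelope of $W$ is known only for special models,
such as those in \cite{CD,DD}, and we need no formula for it.
We show that all dilute microstructures, laminated or not, can be superposed at a cost of
order $\ep^3$. We also show that, for an isolated well, $\CC$ is generated by its rank-one
elements. Nuclei of arbitrary shape therefore produce only sums of strains of the kind
carried by thin plates.

Several ingredients have precedents. Convexification by thin layers on separate scales
occurs in crystal plasticity \cite{CO}. Compactly supported nuclei are the usual test of
stability of a phase \cite{BJ,GT}. We use the regularity of quasiconvex envelopes from
\cite{BKK}, and a mollification with variable radius in the spirit of \cite{Mu}.
The rank-one structure of the \emph{singular part} of a strain measure is known from
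\cite{DPR}, whereas our statement concerns the whole cone.

Section~\ref{sec:main} contains the setting and the main results, which are applied to
martensites and nematic elastomers in Section~\ref{sec:appl}.
The $\Gamma$-limit is derived in Section~\ref{sec:proofs}, and the rank-one structure of
$\CC$ in Section~\ref{sec:plates}. Truncation results are collected in the Appendix.

\section{Main results}\label{sec:main}

Let $d\geq2$. We write $X:Y$ for the scalar product of matrices, and $c,C$ for positive
constants that may change from line to line. The set $K\subset\{F\in\Rd:\det F>0\}$ is
compact, and $U\in K$ is symmetric and positive definite. We assume the following.
\begin{itemize}
\item[(K1)] There is a closed subgroup $\mathcal G\subseteq SO(d)$ such that
$SO(d)K\mathcal G=K$, and $K$ coincides with the orbit $SO(d)U\mathcal G$ near $U$.
\item[(K2)] There is $\Sigma\in\Rd$ such that $\Sigma:(A-U)\leq-|A-U|^2$ for all $A\in K$.
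\end{itemize}
Condition (K2) says that some dead load favors $U$ over all other wells.
\emph{Both conditions hold whenever $K=SO(d)U\mathcal G$}: in that case $|A|=|U|$ on $K$,
and $\Sigma=2U$ will do.

Near $U$ the set $K$ is a smooth manifold. Let $T$ be its tangent space at $U$, let
$N:=T^\perp$, and let $\Pi$ be the orthogonal projection onto $N$.
We call the well \emph{isolated} if $K$ coincides with $SO(d)U$ near $U$.
Then $|\Pi X|$ is comparable to $|\sym(UX)|$.
Let $g$ be the quasiconvexification of $\dist^2(\cdot,K)$, that is,
\[
g(F):=\inf\Big\{\int_{(0,1)^d}\dist^2(F+\na\phi,K)\,dx:\ \phi\in W_0^{1,\infty}((0,1)^d,\RR^d)\Big\},
\]
and define
\begin{equation}\label{eq:cone}
\CC:=\{X\in\Rd:\ g(U+tX)=o(t^2)\ \text{as }t\to0^+\}.
\end{equation}

\begin{theorem}\label{thm:cone}
Assume {\rm(K1)} and {\rm(K2)}.
\begin{itemize}
\item[(i)] $\CC$ is a closed convex cone containing $T$, and $g(U+X)\leq C|X|^3$ for all
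$X\in\CC$ with $|X|\leq1$.
\item[(ii)] If the well is isolated, every element of $\CC$ is the sum of an element of $T$
and finitely many rank-one matrices that belong to $\CC$.
\end{itemize}
\end{theorem}

A \emph{twinning shear} is a matrix $b\otimes n$ with $U+b\otimes n\in K$.
Since $g$ is rank-one convex, every twinning shear belongs to $\CC$.
The density $W:\Rd\to[0,\infty]$ is a Borel function satisfying:
\begin{itemize}
\item[(W1)] $W\geq c\min\{\dist^2(\cdot,K),\dist(\cdot,K)\}$;
\item[(W2)] $W$ is of class $C^2$ near $U$;
\item[(W3)] $W\leq C\dist^2(\cdot,K)$ on each compact subset of $\mathcal O$, with $C$
depending on the subset, where one of the following holds:
\begin{itemize}
\item[(a)] $\mathcal O=\Rd$;
\item[(b)] $\mathcal O=\{\det>0\}$, and $K$ lies within distance $\delta_0$ of $SO(d)$,
where $\delta_0=\delta_0(d)>0$ is the constant of Lemma~\ref{lem:test};
\item[(c)] $\mathcal O=\{\det>0\}$, and $\CC$ is the closed convex cone generated by $T$
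and the twinning shears.
\end{itemize}
\end{itemize}
Condition (W1) is implied by the weak coercivity conditions of \cite{ADD,ABK}.
In cases (b) and (c), $W$ may blow up as $\det F\to0$ and be infinite for $\det F\leq0$.
The form $Q:=\frac12W''(U)$ satisfies $Q(X)=Q(\Pi X)\geq c|\Pi X|^2$, and
\begin{equation}\label{eq:taylor}
W(A+Z)=Q(Z)+o(|Z|^2)\qquad\text{as }(A,Z)\to(U,0),\ A\in K.
\end{equation}

Let $\Om$ be a bounded Lipschitz domain. We assume either that $\Om$ is strictly
star-shaped (after a translation, $\lambda\overline\Om\subset\Om$ for $0<\lambda<1$), or that
\begin{itemize}
\item[(K3)] there are a basis $b_1,\dots,b_d$ of $\RR^d$ and nonzero vectors $n_1,\dots,n_d$
with $b_k\cdot Xn_k\leq0$ for all $X\in\CC$ and all $k$.
\end{itemize}
We shall see that (K3) holds for martensites and nematic elastomers.
The boundary datum is a compactly supported map $h\in W^{1,\infty}(\RR^d,\RR^d)$, and the
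loads are given by $\mathscr L(u):=\int_{\overline\Om}l\cdot du$ with $l\in C(\overline\Om,\RR^d)$.
We regard displacements as elements of the space $\mathcal M(\overline\Om,\RR^d)$ of
finite measures, and set
\[
\EE_\ep(u):=\frac1{\ep^2}\int_\Om W(U+\ep\na u)\,dx\quad\text{if }u\in h+W_0^{1,1}(\Om,\RR^d),
\]
and $\EE_\ep(u):=+\infty$ otherwise.

For $u\in\mathcal M(\overline\Om,\RR^d)$, let $w:=u-1_\Om h$, extended by zero to $\RR^d$.
Consider all decompositions
\begin{equation}\label{eq:dec}
\Pi\na w=1_\Om\Pi f+p\quad\text{in }\mathcal D'(\RR^d),
\end{equation}
where $f\in L^2(\Om,\Rd)$ and $p$ is a finite measure on $\overline\Om$ with values in
$\CC\cap N$. The limiting functional is
\[
\EE(u):=\inf\Big\{\int_\Om Q(\na h+f)\,dx:\ (f,p)\text{ satisfies \eqref{eq:dec}}\Big\},
\qquad\inf\emptyset:=+\infty.
\]
It is convex. For $u\in h+W_0^{1,1}(\Om,\RR^d)$ it equals $\int_\Om V(\na u)\,dx$, with $V$
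as in \eqref{eq:V}. In general $p$ may have a singular part, including a slip along
$\partial\Om$. Under the above hypotheses, our main result is the following.

\begin{theorem}\label{thm:main}
Let $m_\ep:=\inf(\EE_\ep-\mathscr L)$, and let $\{u_\ep\}$ satisfy
$\EE_\ep(u_\ep)-\mathscr L(u_\ep)-m_\ep\to0$. Then
\[
m_\ep\to\min(\EE-\mathscr L),
\]
and, up to a subsequence, $u_\ep$ converges weakly* in $\mathcal M(\overline\Om,\RR^d)$ to a
minimizer $u$ of $\EE-\mathscr L$. If {\rm(K3)} holds, then $u\in L^2(\Om,\RR^d)$.
If the well is isolated, then $Uu\in BD(\Om)$ and the convergence is strong in $L^1$.
\end{theorem}

It follows from the next two statements.

\begin{proposition}[Equicoercivity]\label{prop:coerc}
For small $\ep$ and every $u\in h+W_0^{1,1}(\Om,\RR^d)$,
\[
\|u\|_{L^1(\Om)}+\|\Pi\na u\|_{L^1(\Om)}\leq C\big(\sqrt{1+\EE_\ep(u)}+\ep\,\EE_\ep(u)\big).
\]
\end{proposition}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
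The functionals $\EE_\ep$ $\Gamma$-converge sequentially to $\EE$ with respect to the weak*
convergence in $\mathcal M(\overline\Om,\RR^d)$.
\end{theorem}

Affine boundary data give the leading term of the relaxed energy at the well.

\begin{corollary}\label{cor:affine}
For every $X\in\Rd$,
\[
\inf_{\phi\in W_0^{1,\infty}((0,1)^d,\RR^d)}\int_{(0,1)^d}W(U+\ep X+\na\phi)\,dx=\ep^2V(X)+o(\ep^2).
\]
\end{corollary}

\begin{remark}
For an isolated well, classical linear elasticity is the $\Gamma$-limit if and only if
$\CC=T$. By Theorem~\ref{thm:cone}, this happens if and only if $\CC$ contains no rank-one
matrix. In particular, it fails whenever there is a twinning shear.
\end{remark}

\begin{remark}
We do not treat traction boundaries, at which nucleation obeys different rules.
For densities that are infinite on $\{\det\leq0\}$, the alternative (b) or (c) is used only
to construct recovery sequences. We do not know whether it can be removed.
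\end{remark}

\section{Application to martensites and nematic elastomers}\label{sec:appl}

Twinning shears bound $\CC$ from inside. The following lemma bounds it from outside.

\begin{lemma}\label{lem:outer}
Let $f\in C^1(\Rd)$ be polyconvex, with $f\leq f(U)$ on $K$. Then $f'(U):X\leq0$ for all $X\in\CC$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone} and Lemma~\ref{lem:trunc}, there are uniformly Lipschitz maps $\phi_t$,
vanishing on the boundary of $(0,1)^d$, with $\int\dist^2(U+tX+\na\phi_t,K)=o(t^2)$. Hence
\[
f(U+tX)\leq\int f(U+tX+\na\phi_t)\leq f(U)+C\int\dist(U+tX+\na\phi_t,K)=f(U)+o(t).\qedhere
\]
\end{proof}

In particular, if $\det$ is constant on $K$, then $\tr(U^{-1}X)=0$ on $\CC$.

\subsection{Martensites}
Let $K=SO(d)U\mathcal G$ with $\mathcal G$ finite. The well is isolated, and (K1), (K2) hold.
To check (K3), choose $n_0$ at which the distinct ones among the quadratic forms
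$|UH\cdot|^2$, $H\in\mathcal G$, take distinct values. Let the largest value be attained at $H$.
Then, for all $n$ near $Hn_0$, we have $|An|\leq|Un|$ on $K$. Lemma~\ref{lem:outer} with
$f(F)=|Fn|^2$ gives $Un\cdot Xn\leq0$ on $\CC$, which implies (K3).
Thus the results of Section~\ref{sec:main} apply, on every bounded Lipschitz domain, to
every martensitic transformation and every $W$ satisfying (W1)--(W3).

Now let $d=3$, $U=\diag(\eta,1,1)$ and $\delta:=\eta^2-1\neq0$. Multiplying $K$ and $U$ by
a positive number does not change $\CC$, so this normalization is harmless.
For a unit vector $m\perp e_1$, set
\[
X_m^\pm:=\frac{\delta}{1+\eta^2}(-\eta e_1\pm m)\otimes(e_1\pm m).
\]
Direct computation shows that $F=U+X_m^\pm$ satisfies $\det F=\eta$ and
$F^TF=I+\delta\,m\otimes m$, and that
\begin{equation}\label{eq:twin}
\sym(UX_m^\pm)=\frac{\delta}{1+\eta^2}\big(m\otimes m-\eta^2e_1\otimes e_1\mp\delta\sym(e_1\otimes m)\big).
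\end{equation}
The cubic-to-tetragonal wells are $K=\bigcup_{i=1}^3SO(3)U_i$, where
$U_i:=I+(\eta-1)e_i\otimes e_i$ and $U=U_1$.

\begin{proposition}\label{prop:tetra}
For these wells, $X\in\CC$ if and only if $S:=\sym(UX)$ satisfies
\[
\tr(U^{-2}S)=0,\qquad S_{23}=0,\qquad 2|S_{12}|\leq\delta S_{22},\qquad2|S_{13}|\leq\delta S_{33}.
\]
This cone is generated by $T$ and four twinning shears, so case {\rm(c)} of {\rm(W3)}
is available for every $\eta$.
\end{proposition}

\begin{proof}
By \eqref{eq:twin}, the conditions describe the cone generated by $T$, $X_{e_2}^\pm$ and
$X_{e_3}^\pm$, which is contained in $\CC$. Conversely, let $X\in\CC$. Adding an element
of $T$, we may assume that $X=U^{-1}S$. The first condition holds because $\det=\eta$ on $K$.
Consequently the derivative of $\eta^{-1}\cof F$ at $U$ in the direction $X$ is $-U^{-1}SU^{-2}$.

For a unit vector $\nu$, let $\alpha:=(\eta\nu-e_2)/\delta$ and consider the null Lagrangian
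\[
f(F):=\alpha\cdot Fe_2+\eta^{-1}(e_2-\alpha)\cdot(\cof F)e_2 .
\]
We have $f(RU_i)=e_2\cdot Re_2$ for $i=1,3$, and $f(RU_2)=\nu\cdot Re_2$.
So $f\leq1=f(U)$ on $K$, and Lemma~\ref{lem:outer} gives
$\delta^{-1}\big(2\eta\nu-(1+\eta^2)e_2\big)\cdot U^{-1}Se_2\leq0$ for every $\nu$. Therefore
$\delta S_{22}\geq0$ and $4S_{12}^2+4\eta^2S_{23}^2\leq\delta^2S_{22}^2$.
This proves the third condition, and the fourth follows by symmetry.

Finally, consider the null Lagrangians $f_1(F):=(\eta F-\cof F)_{32}$ and
\[
f_2(F):=\begin{cases}1-F_{22}-F_{33}+(\cof F)_{11},&\eta<1,\\
\eta-(\cof F)_{22}-(\cof F)_{33}+F_{11},&\eta>1.\end{cases}
\]
Both vanish at $U$, and $f_1'(U):X=2\eta S_{23}$, $f_2'(U):X=0$.
Moreover $f_1(RU_2)=\delta R_{32}$, and $f_1=0$ on the other two wells.
Since $1+R_{11}-R_{22}-R_{33}\geq0$ on $SO(3)$, we have $f_2\geq0$ on $K$ and
$f_2(RU_2)\geq|\eta-1|(1-R_{33})\geq cR_{32}^2$. By (K2), for every $\gamma>0$,
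\[
\pm f_1(A)+C\gamma\,\Sigma:(A-U)-C\gamma^{-1}f_2(A)\leq0\qquad\text{for all }A\in K.
\]
Applying Lemma~\ref{lem:outer} and letting $\gamma\to0$, we obtain $S_{23}=0$.
\end{proof}

\subsection{Nematic elastomers}
We take the compressible model of \cite{DT,ABK}, now with a fixed anisotropy $a>1$:
\[
W(F):=\min_{|n|=1}W_0(L_n^{-1/2}F),\qquad L_n:=a^{2/3}n\otimes n+a^{-1/3}(I-n\otimes n).
\]
Here $W_0(F):=\frac\mu2\big((\det F)^{-2/3}|F|^2-3\big)+W_{\rm vol}(\det F)$ if $\det F>0$,
and $W_0:=+\infty$ otherwise, with $\mu>0$. The function $W_{\rm vol}\in C^2(0,\infty)$ is
nonnegative, vanishes only at $1$, blows up at $0$, grows at least quadratically at infinity,
and satisfies $\kappa:=W_{\rm vol}''(1)>0$. The wells are $K=SO(3)\,U\,SO(3)$, with $U:=L_{e_1}^{1/2}$.

\begin{theorem}\label{thm:nematic}
The results of Section~\ref{sec:main} apply to $W$ on every bounded Lipschitz domain.
For $X\in\RR^{3\times3}$, let $E:=\sym(XU^{-1})$, let $E':=(E_{ij})_{i,j=2,3}$, and let
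$x_1\leq x_2$ be the eigenvalues of $E'-\frac13(\tr E)I$. Then
$\CC=\{X:\tr E=0,\ E'\geq0\}$, and
\[
V(X)=\frac\kappa2(\tr E)^2+\mu\begin{cases}
0,&x_1\geq0,\\
\frac32x_1^2,&x_1<0\leq x_1+2x_2,\\
2(x_1^2+x_1x_2+x_2^2),&x_1+2x_2<0.
\end{cases}
\]
\end{theorem}

\begin{proof}
The function $W_0$ is comparable to $\dist^2(\cdot,SO(3))$ on compact subsets of
$\{\det>0\}$, tends to infinity as $\det F\to0$, and grows at least like $|F|^{3/2}$
(see \cite[Section~3]{ABK}). This gives (W1) and the bound in (W3).
The minimum over $n$ is attained at a leading eigenvector of $FF^T$. The largest singular
value of $U$ is simple, so (W2) holds.

The space $T$ consists of those $X$ for which only $E_{12}=E_{21}$ and $E_{13}=E_{31}$ may be
nonzero. Lemma~\ref{lem:outer}, applied to $\pm\det F$ and to $|(\cof F)m|^2$ with $m\perp e_1$,
gives $\tr E=0$ and $E'\geq0$ on $\CC$. Conversely, up to a scalar factor, each $X_m^\pm$ with
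$\eta=a^{1/2}$ is a twinning shear. By \eqref{eq:twin}, these shears and $T$ generate the cone
$\{\tr E=0,\ E'\geq0\}$. This identifies $\CC$ and shows that case (c) applies.
Also (K3) holds, since $X_{11}\leq0\leq X_{22},X_{33}$ on $\CC$.

If $E$ is small and $E_{12}=E_{13}=0$, then $W((I+E)U)=W_0(I+E)$. Hence, for such $E$,
$Q(EU)=\mu|E-\frac13(\tr E)I|^2+\frac\kappa2(\tr E)^2$. It remains to minimize
$|Y|^2+(\tr Y)^2$ among symmetric $2\times2$ matrices $Y\leq E'-\frac13(\tr E)I$.
By uniqueness and symmetry, the minimizer is diagonal in an eigenbasis of $E'$.
Its eigenvalues in the three cases are $(0,0)$, $(x_1,-x_1/2)$ and $(x_1,x_2)$.
\end{proof}

The formal linear theory of soft elasticity \cite{GL,Ol} has the density $Q$, in which only
the shears $E_{12}$ and $E_{13}$ are free. It is therefore not the $\Gamma$-limit:
isochoric extensions transverse to the director are free as well. The three regimes of $V$
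correspond to those found in \cite{DD} for the relaxation of the incompressible model.

\section{Proofs of the main results}\label{sec:proofs}

For $X\in\Rd$, let $\pi(X)$ be a point of $K-U$ nearest to $X$, chosen in a Borel way, and set
\[
Z(X):=X-\pi(X),\qquad\Theta(X):=\Pi\pi(X).
\]
Thus $|Z(X)|=\dist(U+X,K)\leq|X|$, $|\pi(X)|\leq2|X|$, and $\Pi X=\Theta(X)+\Pi Z(X)$.
Since $K$ is compact and is a smooth manifold near $U$, we have
$|\Pi(A-A')|\leq C(|A-U|+|A'-U|)|A-A'|$ for $A,A'\in K$. Moreover, $Z(X)$ is normal to $K$
when $\pi(X)$ is small, and (K2) forces $\Sigma\in N$. It follows that
\begin{gather}
|\Theta(X)|\leq C|X|^2,\qquad|X|^2\leq-2\Sigma:\Theta(X)+2|Z(X)|^2,\label{eq:theta}\\
|Z(X)-\Pi Z(X)|\leq C|X||Z(X)|,\label{eq:normal}\\
|\Theta(X+Y)-\Theta(X)|\leq C(|X|+|Y|)\big(|Y|+|Z(X)|\big).\label{eq:cont}
\end{gather}

By a \emph{nucleus} we mean a compactly supported Lipschitz map $\phi:\RR^d\to\RR^d$. Set
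\[
M(\phi):=\int_{\RR^d}|\na\phi|^2,\qquad D(\phi):=\int_{\RR^d}|Z(\na\phi)|^2,\qquad
J(\phi):=\int_{\RR^d}\Theta(\na\phi).
\]
Let $\mathcal N\subset N$ be the set of all limits of $J(\phi_j)/M(\phi_j)$ along sequences of
nonzero nuclei with $D(\phi_j)/M(\phi_j)\to0$. By \eqref{eq:theta}, $\mathcal N$ is compact
(possibly empty) and $\Sigma:P\leq-\frac12$ for $P\in\mathcal N$. Hence
\[
\CC_0:=T+\Big\{\sum\nolimits_kt_kP_k:\ t_k\geq0,\ P_k\in\mathcal N\Big\},
\]
where the sums are finite, is a closed convex cone, and $\CC_0\cap N$ contains no line.
For every $\gamma>0$ there is $\Lambda>0$ such that
\begin{equation}\label{eq:uniform}
\dist(J(\phi),\CC_0)\leq\gamma M(\phi)+\Lambda D(\phi)\qquad\text{for every nucleus }\phi.
\end{equation}
Indeed, if $D/M$ is small enough, then $J/M$ lies within $\gamma$ of $\mathcal N$.
Otherwise we use $|J|\leq CM$.

We shall prove that $\CC=\CC_0$. The first lemma says that nuclei can be superposed.

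\begin{lemma}\label{lem:super}
If $X\in\CC_0$ and $|X|\leq1$, then $g(U+X)\leq C|X|^3$. In particular, $\CC_0\subseteq\CC$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The function $\dist^2(\cdot,K)-|\cdot|^2$ is concave. Since test functions have
gradients of mean zero, $g-|\cdot|^2$ is an infimum of concave functions, and so it is concave.
Also, $g$ is separately convex. As in \cite{BKK}, these facts imply that $g$ is differentiable
and $g'$ is Lipschitz. Indeed, if $\xi$ is a supergradient at $F$, then
$k(Y):=g(F+Y)-g(F)-\xi:Y\leq|Y|^2$. The average of $k$ over all sign changes of the entries of
$Y$ is at least $k(0)=0$, whence $k(Y)\geq-C|Y|^2$. We conclude that
\begin{equation}\label{eq:semi}
g(F+Y)\leq g(F)+g'(F):Y+|Y|^2,\qquad|g'(U+G)|\leq C|G|,
\end{equation}
where the second inequality uses $g\geq0=g(U)$.

\emph{Step 2.} We claim that for $|G|\leq1$ there is a matrix $B$ with $|B|\leq C|G|^2$ and
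\begin{equation}\label{eq:orbit}
g(A+G)\leq g(U+G)+B:(A-U)+C|G|^2|A-U|^2\qquad\text{for all }A\in K.
\end{equation}
By (K1), $g(RFH)=g(F)$ for $R\in SO(d)$ and $H\in\mathcal G$. For $A\in K$ near $U$ we can write
$A=R(A)UH(A)$, where $R$ and $H$ are smooth and $R(U)=H(U)=I$. By \eqref{eq:semi},
\[
g(A+G)=g(U+R^TGH^T)\leq g(U+G)+g'(U+G):(R^TGH^T-G)+C|G|^2|A-U|^2.
\]
As a function of $A$, the middle term vanishes at $U$ and has $C^2$ norm at most $C|G|^2$.
A Taylor expansion gives \eqref{eq:orbit} near $U$. For $A$ away from $U$ it suffices to use
$g(A+G)\leq|G|^2$.

\emph{Step 3.} Let $\phi$ be a nucleus, and write $\na\phi=\pi+Z$. By \eqref{eq:semi},
\eqref{eq:orbit} and the Lipschitz continuity of $g'$,
\[
g(U+G+\na\phi)-g(U+G)\leq B:\pi+g'(U+G):Z+C|G|^2|\pi|^2+C|\pi||Z|+|Z|^2.
\]
The integral of the left side is nonnegative, because $g$ is quasiconvex.
Since $\int\na\phi=0$, we have $\int\pi=-\int Z$ and $\int\Pi Z=-J$.
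By \eqref{eq:normal}, $\int Z=-J+O(\sqrt{MD})$. Therefore
\[
\big(g'(U+G)-B\big):J\leq C|G|^2M+C\sqrt{MD}+D.
\]
Dividing by $M$ and passing to the limit, we find that $g'(U+G):P\leq C|G|^2$ for all $P\in\mathcal N$.

An element $X\in T$ has the form $X=\Omega_1U+U\Omega_2$, with $\Omega_1$ skew, $\Omega_2$ in the
Lie algebra of $\mathcal G$, and $|\Omega_1|+|\Omega_2|\leq C|X|$. The invariance of $g$ gives
\[
g'(U+G):X=-g'(U+G):(\Omega_1G+G\Omega_2)\leq C|G|^2|X|.
\]
If $X\in\CC_0$ and $\Pi X=\sum t_kP_k$, then $\sum t_k\leq2|\Sigma||X|$.
Hence $g'(U+G):X\leq C|G|^2|X|$ for all $X\in\CC_0$. Take $G=tX$ and integrate over $t\in(0,1)$.
\end{proof}

The second lemma says that nuclei can be localized.

\begin{lemma}\label{lem:loc}
Let $\phi_j,\zeta_j$ be nuclei, let $\omega_j:\RR^d\to[0,1]$ be Lipschitz, and let $\tau_j>0$.
Suppose that $M(\phi_j)\leq C\tau_j$ and
\[
D(\phi_j)+\|\na\zeta_j-\na\phi_j\|_2^2+\|\zeta_j\otimes\na\omega_j\|_2^2=o(\tau_j).
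\]
Then $\dist\big(\int\omega_j\Theta(\na\phi_j),\CC_0\big)=o(\tau_j)$.
\end{lemma}

\begin{proof}
We omit the index $j$. Fix $\beta,\gamma\in(0,1)$, and for $s\in(0,1)$ set
\[
\chi_s:=\min\{1,(\omega-s)_+/\beta\},\qquad m_s:=\int_{\{s<\omega<s+\beta\}}|\na\phi|^2.
\]
Then $\na(\chi_s\zeta)=\chi_s\na\phi+Y_s$, with $\|Y_s\|_2^2=o(\tau)$ uniformly in $s$.
Consider separately the sets where $\chi_s=0$, $0<\chi_s<1$ and $\chi_s=1$.
By \eqref{eq:theta} and \eqref{eq:cont}, we obtain $M(\chi_s\zeta)\leq C\tau$ and
\[
D(\chi_s\zeta)\leq2m_s+o(\tau),\qquad
\Big|J(\chi_s\zeta)-\int_{\{\omega>s\}}\Theta(\na\phi)\Big|\leq Cm_s+o(\tau).
\]
Apply \eqref{eq:uniform} to $\chi_s\zeta$ and integrate in $s$.
Since $\dist(\cdot,\CC_0)$ is convex and $\int_0^1m_s\,ds\leq C\beta\tau$, this yields
\[
\dist\Big(\int\omega\,\Theta(\na\phi),\CC_0\Big)\leq C\gamma\tau+C(1+\Lambda)\beta\tau+o(\tau).
\]
Divide by $\tau$, and let $j\to\infty$, $\beta\to0$ and $\gamma\to0$, in this order.
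\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coerc}]
We may assume that $\mathcal E:=\EE_\ep(u)<\infty$. Extend $u$ by $h$ outside $\Om$, so that
it is supported in a fixed ball. Apply Lemma~\ref{lem:trunc} to $\ep u$, at a large fixed
level $L$. By (W1), we obtain a nucleus $v$, supported in the same ball, with $|\na v|\leq C$ and
\begin{equation}\label{eq:v}
|\{v\neq\ep u\}|+\|v-\ep u\|_{W^{1,1}}\leq C\ep^2\mathcal E,\qquad D(v)\leq C\ep^2(1+\mathcal E).
\end{equation}
Since $J(v)=-\int\Pi Z(\na v)$ and $Z(\na v)$ is bounded, \eqref{eq:theta} gives
$M(v)\leq C\|Z(\na v)\|_1$. Consequently
\begin{equation}\label{eq:mass}
M(v)+\|\Theta(\na v)\|_1+\|\Pi\na v\|_1\leq C\ep\sqrt{1+\mathcal E}.
\end{equation}
In an eigenbasis of $U$, all matrices in $T$ have zero diagonal. Hence, in these coordinates,
$\|v_i\|_1\leq C\|\partial_iv_i\|_1\leq C\|\Pi\na v\|_1$ for each $i$.
Together with \eqref{eq:v} and \eqref{eq:mass}, this proves the proposition.
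\end{proof}

\begin{lemma}\label{lem:liminf}
Let $u_\ep\to u$ weakly* in $\mathcal M(\overline\Om,\RR^d)$, with $\EE_\ep(u_\ep)\leq C$.
Then there is a decomposition \eqref{eq:dec}, with $p$ taking values in $\CC_0\cap N$, such that
\[
\int_\Om Q(\na h+f)\,dx\leq\liminf_{\ep\to0}\EE_\ep(u_\ep).
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which the lower limit is attained, and let $v_\ep$ be the nuclei
from the previous proof. Then $M(v_\ep)\leq C\ep$, $D(v_\ep)\leq C\ep^2$ and $\|v_\ep\|_1\leq C\ep$.
Nash's inequality
\[
\|v\|_2\leq C\|\na v\|_2^{d/(d+2)}\|v\|_1^{2/(d+2)}
\]
gives $\|v_\ep\|_2^2=o(\ep)$. Up to a further subsequence,
$Z(\na v_\ep)/\ep\rightharpoonup e$ in $L^2$, and $\Theta(\na v_\ep)/\ep\to p_0$ weakly* as measures.

Apply Lemma~\ref{lem:loc} with $\phi=\zeta=v_\ep$, $\tau=\ep$ and a fixed Lipschitz function
$\omega:\RR^d\to[0,1]$. It shows that $\int\omega\,dp_0\in\CC_0$. Since $\CC_0$ is a closed convex
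cone, $p_0$ takes values in $\CC_0\cap N$. By \eqref{eq:v}, $v_\ep/\ep\to w+h$ in $\mathcal D'(\RR^d)$.
Hence $\Pi\na w=\Pi(e-\na h)+p_0$. The left side is supported in $\overline\Om$, so
\eqref{eq:dec} holds with $f:=e-\na h$ and with $p$ the restriction of $p_0$ to $\overline\Om$.

The sets $\Om_\ep:=\{x\in\Om:\na v_\ep=\ep\na u_\ep,\ |\na v_\ep|\leq\ep^{1/4}\}$ satisfy
$|\Om\setminus\Om_\ep|\to0$. By \eqref{eq:taylor},
\[
\EE_\ep(u_\ep)\geq\int_\Om Q\big(1_{\Om_\ep}Z(\na v_\ep)/\ep\big)\,dx-o(1).
\]
Since $1_{\Om_\ep}Z(\na v_\ep)/\ep\rightharpoonup e$ in $L^2(\Om)$ and $Q$ is convex, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}{\rm(i)}]
By Lemma~\ref{lem:super}, it remains to show that $\CC\subseteq\CC_0$. Let $X\in\CC$.
Take $W=\dist^2(\cdot,K)$, which satisfies (W1)--(W3), $\Om=(0,1)^d$, and $h(x)=Xx$ on $\Om$.
By \eqref{eq:cone} there are $u_\ep$ with $\EE_\ep(u_\ep)\to0$.
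Proposition~\ref{prop:coerc} and Lemma~\ref{lem:liminf} give a decomposition \eqref{eq:dec}
with $\Pi f=-\Pi X$. Testing it with the constant $1$, we get $\Pi X=p(\overline\Om)\in\CC_0$.
\end{proof}

For the upper bound we need test functions that stay where $W$ is controlled.

\begin{lemma}\label{lem:test}
There is $\delta_0=\delta_0(d)>0$ such that the following holds in each case of {\rm(W3)}.
For every $P$ in a dense subset of $\CC$ and every cube $Y$, there are
$\phi_\ep\in W_0^{1,\infty}(Y,\RR^d)$ such that $\|\phi_\ep\|_\infty\leq\ep^2$, the field
$F_\ep:=U+\ep P+\na\phi_\ep$ takes values in a fixed compact subset of $\mathcal O$ for small $\ep$, and
\[
\int_Y\dist^2(F_\ep,K)\,dx=o(\ep^2).
\]
\end{lemma}

\begin{proof}
The bound on $\|\phi_\ep\|_\infty$ is achieved at the end, by tiling $Y$ with rescaled copies.
Case (a) follows from \eqref{eq:cone} and Lemma~\ref{lem:trunc}.

In case (b), take $\phi_\ep$ from case (a), extend it by zero, and apply Lemma~\ref{lem:rot} to
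$y=(U+\ep P)x+\phi_\ep$ with $\delta=4\delta_0$. If $\delta_0$ is small, the gradient of the new
map lies in a compact subset of $\{\det>0\}$. For small $\ep$,
\[
\dist^2(\na y,SO(d))\leq4\delta_0^2+2\cdot1_Y\dist^2(\na y,K).
\]
By the weak-type maximal inequality, the set on which $y$ is modified has measure $o(\ep^2)$.
It is contained in a cube $Y_\ep\supset Y$ with $|Y_\ep\setminus Y|\to0$.
So the integral of $\dist^2(\cdot,K)$ over $Y_\ep$ is still $o(\ep^2)$, and we rescale $Y_\ep$ to $Y$.

In case (c) we may take $P=P_0+\sum_{k=1}^mt_kX_k$, where $P_0\in T$, $t_k>0$ and the $X_k$ are
twinning shears. Set $G_0:=U+\ep P_0$ and
\[
G_k:=G_{k-1}+\ep t_kX_k=(1-\ep t_k)G_{k-1}+\ep t_k(G_{k-1}+X_k).
\]
These splittings define a laminate with barycenter $G_m=U+\ep P$. Its atom $G_0$ lies within
$C\ep^2$ of $K$. The other atoms lie within $C\ep$ of $K$ and have total weight at most $C\ep$.
So the mean of $\dist^2(\cdot,K)$ is at most $C\ep^3$.
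All segments involved lie within $C\ep$ of the segments $[U,U+X_k]$, on which $\det$ is affine and
hence positive. Repeated use of the elementary lamination lemma \cite[Lemma~3.11]{Dac} realizes
this laminate, up to an arbitrarily small error, by maps whose gradients stay close to these segments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
The $\Gamma$-$\liminf$ inequality is Lemma~\ref{lem:liminf}. We prove the $\Gamma$-$\limsup$
inequality in two steps.

\emph{Step 1.} Let $u=h+w$ with $w\in C_c^\infty(\Om,\RR^d)$, and let $\gamma>0$.
There are finitely many disjoint cubes $Y_k\subset\Om$ and matrices $P_k$ as in Lemma~\ref{lem:test}
such that $G:=\na u-\sum_k1_{Y_k}P_k$ satisfies
\[
\int_\Om Q(G)\,dx\leq\int_\Om V(\na u)\,dx+\gamma .
\]
Let $\phi_\ep^k$ be the corresponding test functions, and set $u_\ep:=u+\ep^{-1}\sum_k\phi_\ep^k$.
Then $u_\ep\to u$ uniformly, and $U+\ep\na u_\ep=F_\ep+\ep G$.
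Here $F_\ep$ is the field of Lemma~\ref{lem:test} on each cube, and $F_\ep=U$ elsewhere.
By (K2) and the boundary values of $\phi_\ep^k$, we have $\|F_\ep-U\|_2^2\leq C\ep$.
Use \eqref{eq:taylor} where $|F_\ep-U|\leq\ep^{1/4}$. On the remaining set, whose measure tends
to zero, use the bound $W(F_\ep+\ep G)\leq C(\dist^2(F_\ep,K)+\ep^2)$ from (W3).
This gives $\EE_\ep(u_\ep)\to\int_\Om Q(G)\,dx$.

\emph{Step 2.} Let $(f,p)$ satisfy \eqref{eq:dec}, with $f$ extended by zero. We construct
$w_j\in C_c^\infty(\Om,\RR^d)$ and $f_j$ such that $w_j\to w$ weakly*, $f_j\to f$ in $L^2$, and
$\na w_j-f_j\in\CC$ pointwise. If $\Om$ is strictly star-shaped, replace $w$ by
$\lambda w(\cdot/\lambda)$ with $\lambda\uparrow1$, do the same with $\na w$, $f$ and $p$ by the
chain rule, and mollify. The constraint is preserved because $\CC$ is a convex cone.

If instead (K3) holds, then $b_k\otimes n_k\in N$, since $T\subseteq\CC$.
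By \eqref{eq:dec}, $\partial_{n_k}(b_k\cdot w)\leq C|f|$. Since $w$ has compact support,
\[
-C\int_0^\infty|f|(x+sn_k)\,ds\leq b_k\cdot w(x)\leq C\int_0^\infty|f|(x-sn_k)\,ds,
\]
as one sees by mollification. Hence $w\in L^2$. Take a smooth partition of unity $\{\psi_i\}$
near $\overline\Om$, subordinate to Lipschitz charts. Then
\[
\Pi\na(\psi_iw)=\Pi(\psi_if+w\otimes\na\psi_i)+\psi_ip,
\]
and the first term on the right is in $L^2$. Translate each $\psi_iw$ slightly into $\Om$,
mollify, and sum over $i$. Since $\sum_i\na\psi_i=0$ on $\overline\Om$, this gives $w_j$ and $f_j$.

In both cases,
\[
\limsup_j\int_\Om V(\na h+\na w_j)\,dx\leq\int_\Om Q(\na h+f)\,dx .
\]
We conclude by Step~1 and a diagonal argument. This is legitimate because, by
Proposition~\ref{prop:coerc}, the sequences involved lie in a bounded subset of
$\mathcal M(\overline\Om,\RR^d)$, on which the weak* topology is metrizable.
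\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Testing with $h$ gives $m_\ep\leq C$. By Proposition~\ref{prop:coerc},
\[
\EE_\ep(u_\ep)\leq C+C\sqrt{1+\EE_\ep(u_\ep)}+C\ep\,\EE_\ep(u_\ep).
\]
So the energies are bounded, and $\{u_\ep\}$ is bounded in $L^1$. Since $\mathscr L$ is weakly*
continuous, Theorem~\ref{thm:gamma} gives the convergence of the infima and the minimality of
every weak* limit. The inclusion $u\in L^2$ under (K3) was shown in Step~2 above.
For an isolated well, $\{Uu_\ep\}$ is bounded in $BD(\Om)$, which embeds compactly in $L^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Take $\Om=(0,1)^d$, $h(x)=Xx$ on $\Om$, and $l=0$. Every decomposition \eqref{eq:dec} satisfies
$\int_\Om\Pi f=-p(\overline\Om)$, so $\EE\geq V(X)$ by Jensen's inequality.
Theorem~\ref{thm:main} then gives the lower bound. The upper bound follows from Step~1 in the proof
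of Theorem~\ref{thm:gamma} with $u=h$, where the recovery sequences are Lipschitz.
\end{proof}

\section{Rank-one structure of the cone}\label{sec:plates}

In this section the well is isolated, and we prove Theorem~\ref{thm:cone}(ii).
We mollify each part of a nucleus at the scale where the new phase reaches a small fixed density.
If the nucleus produces an extreme strain, the mollified strain is almost parallel to it.
Ellipticity rules this out unless the strain comes from a rank-one matrix.

\begin{proof}[Proof of Theorem~\ref{thm:cone}{\rm(ii)}]
The closed convex cone $\CC\cap N$ contains no line, so it is generated by its extreme rays.
Each of these is spanned by some $P\in\mathcal N$. It suffices to show that
$P=\Pi(b\otimes n)$ for some $b,n$. Suppose not, and let $\Pi_P$ be the orthogonal projection
onto $N\cap P^\perp$. Since $T$ contains no rank-one matrix, $|\Pi_P(b\otimes n)|\geq c|b||n|$.
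By Plancherel's theorem,
\begin{equation}\label{eq:ell}
\|\na\psi\|_2\leq C\|\Pi_P\na\psi\|_2\qquad\text{for every nucleus }\psi.
\end{equation}

\emph{Step 1: choice of scales.} By the definition of $\mathcal N$, Lemma~\ref{lem:trunc},
\eqref{eq:cont} and scaling, for each small $\theta>0$ there is a nucleus $\phi=\phi_\theta$ with
\[
|\na\phi|\leq C,\qquad M(\phi)=1,\qquad D(\phi)\leq\theta^2,\qquad J(\phi)\to P\ \text{ as }\theta\to0.
\]
Write $m:=|\na\phi|^2$, $\Theta:=\Theta(\na\phi)$ and $Z:=Z(\na\phi)$. All constants below are
independent of $\theta$. Let $S$ be the set where $U+\pi(\na\phi)\notin SO(d)U$. On $S$ we have $m\geq c$.
Theorem~\ref{thm:FJM}, applied on a large ball after a linear change of variables, gives
\[
1\leq C\int\dist^2(U+\na\phi,SO(d)U)\leq C(|S|+\theta^2).
\]
Thus $|S|\geq c$.

For $\gamma\in(0,\frac14)$, to be fixed in Step~2, define
\[
r(x):=\sup\Big\{r>0:\fint_{B_r(x)}m\geq\theta\Big\},\qquad
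\rho_1(x):=\sup_z\big(r(z)-\gamma|x-z|\big),
\]
with $\sup\emptyset:=0$. The function $\rho_1\geq r$ is bounded and $\gamma$-Lipschitz, and it is
positive almost everywhere on $S$. The set $O:=\{\rho_1>0\}$ is covered by the balls
$B_{r(z)/\gamma}(z)$, so Vitali's lemma gives $|O|\leq C\gamma^{-d}\theta^{-1}$.
Choose a constant $\rho_0>0$ so small that $S':=S\cap\{\rho_1\geq\rho_0\}$ has measure at least
$|S|/2$, and set $\rho:=\rho_0+\rho_1$. Then
\begin{equation}\label{eq:dilute}
\fint_{B_s(x)}m\leq\theta\qquad\text{for all }s\geq\rho(x).
\end{equation}

Let $\varphi$ be a radial mollifier, positive exactly on $B_1$, and set
$f_\rho(x):=\int\varphi(z)f(x+\rho(x)z)\,dz$. The maps $x\mapsto x+\rho(x)z$, $|z|\leq1$, are
uniformly bi-Lipschitz. Hence $f\mapsto f_\rho$ is bounded on $L^1$ and on $L^2$.
If $z\in S'$, then $B_{\rho(z)/4}(z)\subset O$, and the kernel
$\rho(x)^{-d}\varphi((z-x)/\rho(x))$ is at least $c\rho(z)^{-d}$ for $x$ in this ball.
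So $\int_Om_\rho\geq c$. Together with the Cauchy--Schwarz inequality and \eqref{eq:dilute}, this gives
\begin{equation}\label{eq:mrho}
m_\rho\leq C\theta,\qquad c\gamma^d\theta\leq\|m_\rho\|_2^2\leq C\theta.
\end{equation}

\emph{Step 2: the mollified strain is not parallel to $P$.} Let $\psi:=\phi_\rho$. Then
\[
\na\psi=(\na\phi)_\rho+\xi\otimes\na\rho,\qquad\xi(x):=\int\na\phi(x+\rho(x)z)\,z\,\varphi(z)\,dz .
\]
The field $z\varphi(z)$ is the gradient of a compactly supported function. Moreover, the identity
$\Delta v=2\operatorname{div}\sym\na v-\na\operatorname{div}v$, applied to $v=U\phi$, shows that
$\Delta\phi=\operatorname{div}\mathbb A(\Pi\na\phi)$ for a fixed linear map $\mathbb A$.
We may therefore replace $\na\phi$ by $\mathbb A(\Pi\na\phi)$ in the formula for $\xi$, and obtain
\[
|\Pi\na\psi-\Theta_\rho|\leq C\gamma\,m_\rho+C|Z|_\rho .
\]
By \eqref{eq:theta}, $|\Theta_\rho|\leq Cm_\rho$ and $m_\rho\leq C|\Theta_\rho|+C|Z|_\rho$.
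Hence \eqref{eq:ell} yields
\begin{equation}\label{eq:psi}
\|\na\psi\|_2\leq C\sqrt\theta,\qquad
\|m_\rho\|_2\leq C\|\Pi_P\Theta_\rho\|_2+C\gamma\|m_\rho\|_2+C\theta,
\end{equation}
with $C$ independent of $\gamma$. Fix $\gamma$ so that the term $C\gamma\|m_\rho\|_2$ can be absorbed.
For small $\theta$, \eqref{eq:mrho} then gives
\[
c\theta\leq\|\Pi_P\Theta_\rho\|_2^2\leq C\theta\|\Pi_P\Theta_\rho\|_1 .
\]
Consequently there is a measurable set $E$ with $|\Pi_P\int_E\Theta_\rho|\geq c$.
For a suitably small constant $c_1$, the function
\[
\omega(z):=c_1\int_E\rho(x)^{-d}\varphi\Big(\frac{z-x}{\rho(x)}\Big)\,dx
\]
satisfies
\begin{equation}\label{eq:omega}
0\leq\omega\leq1,\qquad|\na\omega|\leq C/\rho,\qquad\Big|\Pi_P\int\omega\,\Theta\Big|\geq c .
\end{equation}

\emph{Step 3: splitting the nucleus.} Let $\zeta:=\phi-\psi$, and fix $q\in(\frac{2d}{d+2},2)$.
On a ball $B:=B_{\rho(x_0)}(x_0)$, the radius $\rho$ is comparable to $\rho(x_0)$, and $\psi$ depends
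only on the values of $\phi$ in $3B$. The mollification preserves affine maps.
So Korn's inequality in $L^q$ and the Sobolev--Poincar\'e inequality give
\[
\fint_B\frac{|\zeta|^2}{\rho^2}\leq C\Big(\fint_{3B}|\Pi\na\phi|^q\Big)^{2/q}
\leq C\theta^{2/q-1}\fint_{3B}m+C\fint_{3B}|Z|^2 .
\]
In the last step we used $|\Theta|^q\leq Cm$ and \eqref{eq:dilute}. Integrating in $x_0$, we find
that $\|\zeta/\rho\|_2\to0$ as $\theta\to0$.

By \eqref{eq:psi} and \eqref{eq:omega}, Lemma~\ref{lem:loc} now applies with $\tau=1$, both to
$\omega$ and to $1-\omega$. Along a subsequence, $\int\omega\Theta\to X$ and
$\int(1-\omega)\Theta\to P-X$, and both limits belong to $\CC\cap N$.
Since $P$ spans an extreme ray, $X$ is a multiple of $P$. This contradicts \eqref{eq:omega}.
\end{proof}

\section{Appendix}

We first recall the Lipschitz truncation with zero boundary values (see \cite{AF}, and
\cite[Proposition~A.1]{FJM} for this form of the estimate) and the rigidity theorem of \cite{FJM}.

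\begin{lemma}\label{lem:trunc}
Let $Y$ be a ball or a cube, $v\in W_0^{1,1}(Y,\RR^d)$ and $L>0$. There is
$\tilde v\in W_0^{1,\infty}(Y,\RR^d)$ such that, with $C=C(d)$,
\[
|\na\tilde v|\leq CL,\qquad|\{\tilde v\neq v\}|\leq\frac CL\int_{\{|\na v|>L\}}|\na v|\,dx .
\]
\end{lemma}

\begin{theorem}\label{thm:FJM}
Let $Y$ be a ball or a cube, and $y\in W^{1,2}(Y,\RR^d)$. There is $R\in SO(d)$ such that
$\int_Y|\na y-R|^2\leq C(d)\int_Y\dist^2(\na y,SO(d))$.
\end{theorem}

The following consequence was used to preserve orientation. Here $\mathfrak M$ is the
uncentered maximal operator.

\begin{lemma}\label{lem:rot}
Let $y:\RR^d\to\RR^d$ be Lipschitz, let $\delta>0$, and suppose that
\[
O:=\big\{\mathfrak M\big(\dist^2(\na y,SO(d))\big)>\delta^2\big\}
\]
is bounded. Then there is a Lipschitz map $\tilde y$ with $\tilde y=y$ outside $O$ and
$\dist(\na\tilde y,SO(d))\leq C(d)\delta$ almost everywhere.
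\end{lemma}

\begin{proof}
Take a Whitney decomposition of $O$ into cubes $Y_k$ of side $r_k$, with an associated partition
of unity $\{\psi_k\}$. A fixed dilate $Y_k^*$ of $Y_k$ contains the neighboring cubes and meets the
complement of $O$. By Theorem~\ref{thm:FJM} and Poincar\'e's inequality, there are
orientation-preserving rigid motions $\alpha_k$ with
\[
\fint_{Y_k^*}\big(|\na y-\na\alpha_k|^2+r_k^{-2}|y-\alpha_k|^2\big)\,dx\leq C\delta^2 .
\]
Set $\tilde y:=y+\sum_k\psi_k(\alpha_k-y)$. The series converges in $W_0^{1,2}(O,\RR^d)$.
For neighboring cubes, $|\na\alpha_k-\na\alpha_l|+r_k^{-1}|\alpha_k-\alpha_l|\leq C\delta$ on $Y_k$.
Hence $|\na\tilde y-\na\alpha_k|\leq C\delta$ on $Y_k$. Almost everywhere outside $O$, we have
$\na\tilde y=\na y$ and $\dist(\na y,SO(d))\leq\delta$.
\end{proof}

\end{document}
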